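\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\zg}{\gamma}
\newcommand{\zd}{\delta}
\newcommand{\ze}{\varepsilon}

\title{On the maximum number of vertices of a transportation polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $m\times n$ transportation polytope consists of the nonnegative matrices with prescribed row and column sums. The problem of finding the largest number $\varphi(m,n)$ of vertices of such a polytope goes back to Klee and Witzgall in 1968. Polytopes attaining the maximum were identified by Bolker, but product formulas for $\varphi(m,n)$ are available only for special residues of $n$ modulo $m$.

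We determine $\varphi(m,n)$ up to an absolute constant factor, for all $m\le n$. Its order of magnitude is $(m-1)!\,(n-1)!\,m^{-1/2}e^{mf(n/m)}$, where $f$ is a continuous function that we describe. We also give a quadratic recurrence that computes $\varphi(m,n)$ exactly in $O(mn)$ arithmetic operations.
\end{abstract}

\maketitle

\section{Introduction}
In 1941, Hitchcock studied the distribution of goods from $m$ sources to $n$ sinks. The possible shipping plans are the solutions of
\begin{equation}\label{eq margins}
\sum_{j=1}^n t_{ij}=u_i,\qquad \sum_{i=1}^m t_{ij}=v_j,\qquad t_{ij}\ge0,
\end{equation}
where the \emph{margins} $u_i,v_j$ are positive numbers with $\sum u_i=\sum v_j$. The solutions form the \emph{transportation polytope} with these margins. We denote by $\varphi(m,n)$ the largest number of vertices of an $m\times n$ transportation polytope. For example, $\varphi(2,3)=6$, $\varphi(3,3)=18$ and $\varphi(3,4)=96$.

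Transportation polytopes are among the oldest objects of linear programming, where $\varphi(m,n)$ is the worst-case number of basic feasible solutions. They also appear in statistics and in discrete optimal transport. General references are the monograph \cite{YKK} and the survey \cite{DK}.

\subsection{The problem of Klee and Witzgall}
The margins $u_i=n/m$, $v_j=1$ are called \emph{central}. Klee and Witzgall \cite{KW} raised the question of the maximum number of vertices, and counted the vertices for central margins when $n\equiv\pm1\pmod m$. Bolker \cite{B} proved that the maximum is attained at the central margins if $m$ and $n$ are coprime. In general it is attained at a small perturbation of them. This leads to the formulas
\begin{equation}\label{eq classical}
\varphi(m,km+1)=\frac{(km+1)!\,(km+1)^{m-2}}{k!^{\,m}},\qquad
\varphi(m,km-1)=\frac{(km-1)!\,m^{m-2}}{(k-1)!^{\,m}},
\end{equation}
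and $\varphi(m,km)=m\,\varphi(m,km-1)$; see \cite[Chapter 6]{YKK} and \cite{L}. Pak \cite{P} found a recurrence for all face numbers of the central polytope when $n=m+1$.

In all these cases $n/m$ is close to an integer. The exact expressions for other ratios are complicated, see \cite{B,DK}. The number $m^{n-1}n^{m-1}$ of spanning trees of $K_{m,n}$ is an upper bound, but already for $n=m$ it is too large by an exponential factor. To our knowledge, both parts of the following quantitative form of the question have remained open.

\begin{problem}\label{problem}\
\begin{itemize}
\item[(a)] Does $\frac1m\log\frac{\varphi(m,n)}{m!\,n!}$ converge when $m\to\infty$ and $n/m$ tends to a real number $r\ge 1$?
\item[(b)] What is the order of magnitude of $\varphi(m,n)$?
\end{itemize}
\end{problem}

\subsection{Main results}
We solve both parts, with no restriction on the ratio $n/m$.

\begin{thm}\label{main thm}
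There are a continuous function $f\colon[1,\infty)\to\mathbb R$ and absolute constants $c,C>0$ such that, for all integers $1\le m\le n$,
\[
c\,\frac{e^{mf(n/m)}}{\sqrt m}\ \le\ \frac{\varphi(m,n)}{(m-1)!\,(n-1)!}\ \le\ C\,\frac{e^{mf(n/m)}}{\sqrt m}.
\]
\end{thm}

\begin{corollary}
The limit in Problem \ref{problem}(a) exists for every $r\ge1$, and it equals $f(r)$.
\end{corollary}

The function $f$ is given by a variational formula in Definition \ref{def f}. At a rational number, its value comes from a finite system of polynomial equations. For instance, $f(k)=1-\log (k-1)!$ for every integer $k\geq1$, and $f(3/2)\approx1.1526$ is expressed through the real root of $2B^3-B^2+15B-9$.

Our second result is an exact recurrence. Given $m\le n$, call a nonzero pair $(a,b)$ of nonnegative integers \emph{heavy} if $na\ge mb$, and \emph{light} otherwise.

\begin{thm}\label{thm rec}
Put $w_{1,0}=w_{0,1}=1$ and $w_{a,0}=w_{0,a}=0$ for $a\ge2$. For $1\le a\le m$ and $1\le b\le n$, define $w_{a,b}$ by
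\[
\sum (a''b'-a'b'')\,w_{a',b'}\,w_{a'',b''}=
\begin{cases} b\,w_{a,b}&\text{if $(a,b)$ is heavy,}\\ a\,w_{a,b}&\text{if $(a,b)$ is light,}\end{cases}
\]
where the sum runs over all decompositions $(a,b)=(a',b')+(a'',b'')$ with $(a',b')$ light and $(a'',b'')$ heavy. Then $\varphi(m,n)=(m-1)!\,n!\,w_{m,n}$. This number can be computed in $O(mn)$ arithmetic operations.
\end{thm}

\subsection{Ingredients for the proof}
The vertices of an extremal polytope correspond to spanning trees of $K_{m,n}$ that carry a positive flow. We attach a number $w_\zg$ to every lattice point $\zg$ near a line of slope $r$ by counting the possible branches of such trees. These numbers satisfy an exchange relation, in which two lattice vectors on opposite sides of the line contribute to their sum, weighted by their determinant. This is Theorem \ref{thm rec}.

All terms of the relation are nonnegative. After a suitable normalization it says that $w_\zg$ is the probability that a certain random walk visits $\zg$. The walk oscillates around the line, and its step distributions are in turn determined by the numbers $w_\zg$. This self-consistency forces the hitting probabilities to decay with exponent $1/2$, which gives Theorem \ref{main thm}.

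Section \ref{sect trees} introduces the trees and proves Theorem \ref{thm rec}. The walk is constructed in Section \ref{sect walk}, and its hitting probabilities are estimated in Section \ref{sect hit}. We deduce Theorem \ref{main thm} in Section \ref{sect proof} and evaluate $f$ at rational numbers in Section \ref{sect rational}.

The same trees occur as \emph{stable spanning trees} in the theory of quiver moduli \cite{RSW,W2}. They govern the Euler characteristics of Kronecker moduli spaces when the number of arrows is large \cite{O}. For a fixed number of arrows, the analogue of Problem \ref{problem}(a) was formulated by Douglas, see \cite{W1}; we do not treat it here. The Jacobian identity in Proposition \ref{prop rec} is modeled on the symplectic nature of the tropical vertex group \cite{GPS}. Oscillating random walks are due to Kemperman \cite{K}. In Section \ref{sect hit} we use Esseen's method for concentration functions \cite{E}, together with the distinction between many steps and few steps familiar from renewal theory with infinite mean \cite{GL,CD}.

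\section{Relation to rooted trees}\label{sect trees}

\subsection{Generic margins}
Margins are \emph{generic} if $\sum_{I}u_i\ne\sum_Jv_j$ for all nonempty proper sets $I$ of sources and $J$ of sinks. For each spanning tree of $K_{m,n}$, the equations in \eqref{eq margins} have a unique real solution supported on the tree. For generic margins, the vertices of the polytope are in bijection with the trees for which this solution is positive on every edge \cite{KW}. We need one more known result; see \cite{B}, \cite[Chapter 6, Theorem 7.1]{YKK} and \cite[Section 5]{L}.

\begin{thm}\label{thm bolker}
Consider the segment from given margins to the central margins. If all its points are generic, except possibly the central endpoint, then the polytope with the given margins has $\varphi(m,n)$ vertices.
\end{thm}

\subsection{Admissible trees}
Fix an irrational number $r>1$. A \emph{type} is a vector $\zg=(a,b)\in\mathbb Z_{\ge0}^2$. Its \emph{size} is $a(\zg)=a$ and its \emph{height} is
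\[\theta(\zg)=ra-b.\]
Let $\Gamma_+$ and $\Gamma_-$ be the sets of types of positive and of negative height. Every nonzero type lies in one of them.

A rooted spanning tree of $K_{a,b}$, on $a$ labeled sources and $b$ labeled sinks, is said to have type $(a,b)$. The \emph{branch} at a node consists of this node and all its descendants.

\begin{definition}
A rooted tree is \emph{admissible} if the branch at every source has positive height and the branch at every sink has negative height. This includes the branch at the root. We let $w_{\zg}$ be the number of admissible trees of type $\zg=(a,b)$, divided by $a!\,b!$.
\end{definition}

If $w_\zg\ne0$ then $-1\le\theta(\zg)\le r$. The only admissible tree of size $0$ is a single sink. We call its type $e=(0,1)$ the \emph{leaf}.

\begin{lemma}\label{lem phi}
Let $1\le m\le n$ and $|r-n/m|<1/m^2$. Then
\[
w_{(m,n)}=\frac{\varphi(m,n)}{(m-1)!\,n!}\quad\text{if } r>\frac nm,\qquad
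w_{(m,n)}=\frac{\varphi(m,n)}{m!\,(n-1)!}\quad\text{if } r<\frac nm.
\]
\end{lemma}
\begin{proof}
Let $\ze=|r-n/m|$. Choose a root, which is a source if $r>n/m$ and a sink otherwise. Give every source the margin $r$ and every sink the margin $1$, and then decrease the margin of the root by $m\ze$. The resulting margins are positive and have equal totals.

For nonempty proper sets $I,J$, the number $\sum_Iu_i-\sum_Jv_j$ is a multiple of $1/m$ plus a nonzero number of absolute value less than $m\ze<1/m$. So the margins are generic. Decreasing $\ze$ to $0$ traces the segment to the central margins, and Theorem \ref{thm bolker} applies.

On a spanning tree, the solution of the margin equations assigns to the edge above a source the height of its branch, and to the edge above a sink the negative of that height. Hence exactly $\varphi(m,n)$ trees with the chosen root are admissible. There are $m$, respectively $n$, choices for the root.
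\end{proof}

\subsection{The recurrence}
Write $z=(x,y)$ and $z^{(a,b)}=x^ay^b$, and put
\[T=\sum_{\zg\in\Gamma_+}w_\zg z^\zg,\qquad U=\sum_{\zg\in\Gamma_-}w_\zg z^\zg,\qquad X=xe^U,\qquad Y=ye^T.\]
Let $\Pi_\pm$ extract from a power series the terms with exponents in $\Gamma_\pm$. Deleting the root of an admissible tree gives
\begin{equation}\label{eq TU}
T=\Pi_+X,\qquad U=\Pi_-Y.
\end{equation}

\begin{prop}\label{prop rec}
For every nonzero type $\zg=(a,b)$,
\[
\sum_{\substack{\zg'+\zg''=\zg\\ \zg'\in\Gamma_-,\ \zg''\in\Gamma_+}}(a''b'-a'b'')\,w_{\zg'}w_{\zg''}=
\begin{cases} b\,w_\zg&\text{if }\zg\in\Gamma_+,\\ a\,w_\zg&\text{if }\zg\in\Gamma_-,\end{cases}
\]
where $\zg'=(a',b')$ and $\zg''=(a'',b'')$. Moreover $a''b'-a'b''=a'\theta(\zg'')+a''|\theta(\zg')|$.
\end{prop}
\begin{proof}
Let $\{A,B\}=xy(A_xB_y-A_yB_x)$, so that $\{z^{\zg'},z^{\zg''}\}=(a'b''-a''b')z^{\zg'+\zg''}$. Consider
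\[J=\{\log X,\log Y\}=1+xU_x+yT_y+\{U,T\}.\]
Since $\{\log X,X\}=0$, equation \eqref{eq TU} gives $\{\log X,T\}=-\{\log X,\Pi_-X\}$. This series is supported on $\Gamma_-$, because $\log X=\log x+U$ and $\Gamma_-$ is closed under addition. Therefore $J-1=xU_x+\{\log X,T\}$ is supported on $\Gamma_-$.

In the same way $\{U,\log Y\}=-\{\Pi_+Y,\log Y\}$, so $J-1=yT_y+\{U,\log Y\}$ is supported on $\Gamma_+$. Hence $J=1$, and the recurrence is the coefficient of $z^\zg$ in this identity. The last assertion follows by substituting $b'=ra'-\theta(\zg')$ and $b''=ra''-\theta(\zg'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rec}]
Take $r$ slightly larger than $n/m$. Among the types of size at most $m$, the heavy ones are then exactly those in $\Gamma_+$. The formula follows from Proposition \ref{prop rec} and Lemma \ref{lem phi}. Only the $O(n)$ types with $a\le m$ and $-1\le\theta\le r$ have to be computed. For each of them the sum has at most $m+1$ nonzero terms, one for each size of $\zg'$.
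\end{proof}

\begin{example}
For $(m,n)=(3,5)$ we find $w_{1,1}=w_{1,2}=w_{2,2}=w_{2,3}=w_{2,4}=1$ and $w_{3,4}=\frac32$. Then $5w_{3,5}=3\cdot\frac32+1+2$, so $\varphi(3,5)=360$, in agreement with \eqref{eq classical}.
\end{example}

\section{The random walk}\label{sect walk}
From now on, $c$ and $C$ denote positive absolute constants whose values may change from line to line. They never depend on $r$. We write $A\asymp B$ for $cB\le A\le CB$, and we set $\sigma=\sqrt r$.

\subsection{The critical point}
For $z\in(0,\infty)^2$ and $\zg=(a,b)$, define $h_0=1$ and
\begin{align*}
p_\zg&=\theta(\zg)\,w_\zg z^\zg,& h_\zg&=ra\,w_\zg z^\zg&&\text{for }\zg\in\Gamma_+,\\
q_\zg&=|\theta(\zg)|\,w_\zg z^\zg/r,& h_\zg&=a\,w_\zg z^\zg&&\text{for }\zg\in\Gamma_-.
\end{align*}
We extend $p$ and $q$ by zero. The definitions give
\begin{equation}\label{eq self}
a(\zg)\,(p_\zg+q_\zg)=|\theta(\zg)|\,h_\zg/r.
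\end{equation}
Since $ra=b+\theta(\zg)$, Proposition \ref{prop rec} can be rewritten as
\begin{equation}\label{eq green}
h_\zg=\sum_{\theta(\zg')\le0}h_{\zg'}\,p_{\zg-\zg'}+\sum_{\theta(\zg'')>0}h_{\zg''}\,q_{\zg-\zg''}\qquad(\zg\ne0).
\end{equation}
Let $\alpha(z)=\sum p_\zg$ and $\beta(z)=\sum q_\zg$.

\begin{lemma}\label{lem crit}
The function $xy^r$ attains a maximum on $\mathcal D=\{z\in(0,\infty)^2\mid\alpha(z)\le1,\ \beta(z)\le1\}$. At every maximizer, $\alpha=\beta=1$.
\end{lemma}
\begin{proof}
Cayley's formula gives $w_{(a,b)}\le6^{a+b}$, so $\mathcal D$ contains all small $z$. The one-node trees show that $x\le1/r$ and $y\le r$ on $\mathcal D$. By Fatou's lemma, the part of $\mathcal D$ where $xy^r$ is at least a given positive number is compact. So a maximizer $z$ exists.

Suppose that $\alpha(z)<1$ or $\beta(z)<1$. Replacing $z$ by $(xe^{rs},ye^{-s})$ preserves $xy^r$ and multiplies $z^\zg$ by $e^{s\theta(\zg)}$. Since heights are bounded, $\alpha$ is a continuous, strictly increasing function of $s$, and $\beta$ is continuous and strictly decreasing. We may therefore assume that $\alpha(z),\beta(z)\le1-2\eta$ for some $\eta>0$.

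Let $\alpha_N(\lambda)$, $\beta_N(\lambda)$, $H_N(\lambda)$ be the finite sums of $p$, $q$, $h$ over the types of size at most $N$, evaluated at $(xe^\lambda,y)$. Summing \eqref{eq green} gives $H_N\le1+\max(\alpha_N,\beta_N)H_N$, and \eqref{eq self} gives $\alpha_N'+\beta_N'\le H_N$. Thus $\alpha_N'+\beta_N'\le1/\eta$ as long as $\alpha_N,\beta_N\le1-\eta$. It follows that $\alpha_N(\eta^2),\beta_N(\eta^2)\le1-\eta$ for every $N$. Then $(xe^{\eta^2},y)\in\mathcal D$, which contradicts maximality.
\end{proof}

\begin{definition}\label{def f}
For irrational $r>1$, we set $f(r)=-\log\max_{\mathcal D}xy^r$.
\end{definition}

We fix a maximizer $z$ for the rest of this section and the next. Then
\begin{equation}\label{eq z}
z^\zg=e^{-a(\zg)f(r)}\,y^{-\theta(\zg)},
\end{equation}
and $p$, $q$ are probability distributions.

Consider the walk that starts at $0$, takes a step with law $p$ whenever its height is at most $0$, and takes a step with law $q$ whenever its height is positive. It visits each type at most once. By \eqref{eq green} and induction on $a+b$,
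\[h_\zg=\PP(\text{the walk visits }\zg).\]

\subsection{The step distributions}
Call a type $\zd$ \emph{good} if $a(\zd)=1$ and $\sigma\le\theta(\zd)\le3\sigma$. The number of good types is $\asymp\sigma$; for $r\le9$, note that $(1,0)$ is good.

\begin{lemma}\label{lem steps}\
\begin{itemize}
\item[(a)] We have $y\le r$ and $q_e=y/r\ge\exp(-C/r)$.
\item[(b)] We have $p_\zd\ge c/\sigma$ for every good $\zd$.
\item[(c)] We have $\sum\theta(\zd)^2p_\zd\le Cr$.
\end{itemize}
\end{lemma}
\begin{proof}
We now regard $T,U,X,Y$ as numbers, evaluated at $z$. They are finite. Indeed, the terms of $U$ with $|\theta|\ge\frac12$ are controlled by $\beta=1$. The other terms are controlled by $\alpha=1$, because attaching such a tree to a new source gives an admissible tree of height at least $\frac12$. The argument for $T$ is symmetric.

Take a Poisson process on $\Gamma_-$ with intensity $w_\zd z^\zd$, and let $\Phi$ be the sum of $|\theta(\zd)|$ over its points. Define $\Psi$ in the same way from $\Gamma_+$. Then $\EE\Phi=r$ and $\EE\Psi=1$. Every cumulant of $\Phi$ is at most $r$, since its jumps are at most $1$. For any function $\psi\ge0$, equation \eqref{eq TU} gives
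\begin{equation}\label{eq poisson}
\begin{split}
\sum_{\Gamma_+}\psi(\theta(\zg))\,w_\zg z^\zg&=X\,\EE[\psi(r-\Phi);\Phi<r],\\
\sum_{\Gamma_-}\psi(|\theta(\zg)|)\,w_\zg z^\zg&=Y\,\EE[\psi(1-\Psi);\Psi<1].
\end{split}
\end{equation}
In particular,
\[T\le X,\qquad U\le Y,\qquad X\,\EE(r-\Phi)_+=1,\qquad Y\,\EE(1-\Psi)_+=r.\]

Let $Z$ be a compound Poisson variable with mean $\mu$, whose number $N$ of summands has mean $\Lambda$. Then $\EE[Z;N>k]=\mu\,\PP(N\ge k)$. Taking for $k$ a mode of $N$, we get
\[\EE(\mu-Z)_+=\EE(Z-\mu)_+\ge\EE[Z-\mu;N>k]=\mu\,\PP(N=k)\ge c\mu/\sqrt{1+\Lambda}.\]
Hence $T\le X\le C\sqrt{1+U}/r$ and $U\le Y\le Cr\sqrt{1+T}$. Together these give $T^2\le C\sqrt{1+T}$, so that $T\le C$, $U\le Cr$ and $X\le C/\sigma$. Also $X\ge1/\sigma$, because $\Phi$ has variance at most $r$. Since $Y\ge r$, we obtain $cr\le y\le r$.

The leaves contribute to $\Phi$ an independent Poisson variable of mean $y$. Thus $\PP(r-1<\Phi<r)\le C/\sigma$. By \eqref{eq poisson}, the sum $\tau$ of the terms of $T$ of height less than $1$ is at most $C/r$. Only such trees can be attached to a sink, so
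\[r=\EE\Phi\le U\le ye^\tau\le y+C.\]
Together with $y\ge cr$, this proves (a).

The only admissible tree of type $(1,b)\in\Gamma_+$ is a star. Therefore
\[p_{(1,b)}=(r-b)\,X\,e^{-(U-y)}\cdot e^{-y}y^b/b!.\]
For a good type we have $|b-y|\le C\sqrt y$, so the last factor is at least $c/\sigma$ by Stirling's formula. This proves (b). Finally, the sum in (c) equals $X\,\EE(r-\Phi)_+^3\le X(3r^2+r)^{3/4}\le Cr$.
\end{proof}

\subsection{Cycles}
Let $P_k$ and $Q_j$ be independent random walks with step laws $p$ and $q$. Our walk is obtained by interleaving their steps. More generally, we may start it at any height $\xi\in(-1,0]$.

A \emph{cycle} consists of a $p$-step and the subsequent $q$-steps, if any, until the height is at most $0$. Every cycle ends at a height in $(-1,0]$ and increases the size by at least $1$. After $k$ cycles the displacement is $P_k+Q_j$, where $j$ is the least index with $\xi+\theta(P_k+Q_j)\le0$. Let $A_k^\xi$ be the size of this displacement, and put
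\[F_k(d)=\PP(A^0_k=d),\qquad g(d)=\sum_{k\ge0}F_k(d).\]
Thus $g(d)=h_\zg\le1$, where $\zg$ is the unique type of size $d$ with $-1<\theta(\zg)\le0$.

Call a cycle \emph{short} if its $p$-step is good and all its $q$-steps are leaves. By Lemma \ref{lem steps}, from any starting height a cycle is short with probability at least $c$. A short cycle increases the size by $1$ and passes through a height in $(0,1)$. From such a height, one leaf ends the cycle. Hence, if $\zg$ has size $d\geq 1$ and $0<\theta(\zg)<1$,
\begin{equation}\label{eq short}
g(d)\ge c\,g(d-1)\qquad\text{and}\qquad c\,g(d-1)\le h_\zg\le C\,g(d).
\end{equation}
The next lemma shows that the starting height hardly matters.

\begin{lemma}\label{lem start}
For all $\xi,\xi'\in(-1,0]$ and $k,d\ge0$, we have $\PP(A^\xi_{k+2}=d+2)\ge c\,\PP(A^{\xi'}_k=d)$.
\end{lemma}
\begin{proof}
Run $k$ cycles from $\xi'$, reaching the displacement $P_k+Q_j$. Then $|\theta(P_k+Q_j)|<1$. Conditionally on this history, with probability at least $c$ the next two steps of $P$ are good and the next $\lceil7\sigma\rceil$ steps of $Q$ are leaves. In that case $0<\xi+\theta(P_{k+2}+Q_j)\le7\sigma$. So the walk from $\xi$ finishes its cycle number $k+2$ during these leaves, and $A_{k+2}^\xi=A_k^{\xi'}+2$.
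\end{proof}

For $d\ge1$, let $p(d)$ and $q(d)$ be the total masses of the types of size $d$.

\begin{lemma}\label{lem size}
We have $d\,p(d)\le C\,g(d)$ and $d\,q(d)\le g(d)/r$. Moreover, $h_\zg\le C\,g(d)$ for every type $\zg$ of size $d$.
\end{lemma}
\begin{proof}
The bound on $q(d)$ is immediate from \eqref{eq self}. Let $\zg_0,\zg_1,\ldots$ be the types of size $d$ with height in $(0,r]$, numbered so that $j<\theta(\zg_j)<j+1$.

In an admissible tree of type $\zg_j$, fewer than $r-j$ children of the root are leaves. Such trees with one of these leaves marked correspond to admissible trees of type $\zg_{j+1}=\zg_j-e$, together with a label for the leaf. Hence $w_{\zg_{j+1}}\le(r-j)\,w_{\zg_j}$. By Lemma \ref{lem steps}(a) and \eqref{eq short},
\[h_{\zg_j}\le h_{\zg_0}\prod_{i<j}\frac{r-i}{y}\le C\,g(d)\exp\Big(-\frac{j(j-1)}{2r}\Big).\]
This proves the last assertion. By \eqref{eq self}, it also gives $d\,p(d)\le r^{-1}\sum_j(j+1)h_{\zg_j}\le C\,g(d)$.
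\end{proof}

The exponent $1/2$ first appears in the following lemma.

\begin{lemma}\label{lem laplace}
Let $0<\lambda\le1$, $N\ge1$, $|t|\le\pi$ and $\xi\in(-1,0]$. Then
\begin{itemize}
\item[(a)] $\EE[1-\exp(-\lambda A_1^\xi)]\le C\sqrt\lambda$,
\item[(b)] $\sum_{d\le N}g(d)\le C\sqrt N$,
\item[(c)] $\sum_{d\ge1}(p(d)+q(d))(1-\cos td)\ge c\sqrt{|t|}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $L_p(\lambda)=\sum p(d)(1-e^{-\lambda d})$, define $L_q$ in the same way, and let $L=L_p+L_q$. Put $H(\lambda)=\sum_{d\ge0}g(d)e^{-\lambda d}$. Lemma \ref{lem size} gives $L'\le CH$ and $L_q'\le H/r$.

For a lower bound, \eqref{eq self} gives $rL'=\sum_\zg|\theta(\zg)|h_\zg e^{-\lambda a(\zg)}$. In a short cycle, the absolute values of the starting height and of the positive heights add up to at least $\max(\sigma,(\sigma-1)^2/2)\ge cr$. Summing over all cycles, we get $L'\ge cH$ on $(0,1]$. Consequently $L'\asymp H$ and $L_q\le CL/r$.

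Let $\kappa_\xi$ be the expectation in (a). Every cycle contains a $p$-step, and with probability at least $c$ it contains a $q$-step. So $\kappa_\xi\ge cL$. A cycle contains at most $r+1$ leaves, so the expected number of its $q$-steps is at most $Cr$. By Wald's identity, $\kappa_\xi\le L_p+CrL_q\le CL$.

Since $H=\sum_k\EE\exp(-\lambda A_k^0)$, the Markov property now yields $H\asymp1/L$. Hence $(L^2)'\asymp1$. As $L(0)=0$, we conclude that
\[L\asymp\sqrt\lambda,\qquad H\asymp1/\sqrt\lambda.\]
This proves (a) and (b).

By (b) and Lemma \ref{lem size}, the sizes $d\le\ze/\lambda$ contribute at most $C\sqrt{\ze\lambda}$ to $L(\lambda)$, for any $0<\ze<1$. The sizes $d>1/(\ze\lambda)$ contribute at most $CL(\ze\lambda)\le C\sqrt{\ze\lambda}$. So for a small absolute constant $\ze$, the remaining sizes have $(p+q)$-mass at least $c\sqrt\lambda$. If $0<|t|\le\ze$, take $\lambda=|t|/\ze$. The remaining sizes then satisfy $\ze^2\le|t|d\le1$, and (c) follows. If $\ze\le|t|\le\pi$, it follows from $p(1)\ge c$.
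\end{proof}

\section{The hitting probabilities}\label{sect hit}
This section is devoted to the following estimate.

\begin{thm}\label{thm hit}
If $\zg$ has size $d\ge1$ and $|\theta(\zg)|<1$, then $h_\zg\asymp d^{-1/2}$.
\end{thm}

By \eqref{eq short}, it suffices to prove that $g(d)\asymp d^{-1/2}$. We do this in Propositions \ref{prop upper} and \ref{prop lower}. Both rely on the fact that the size reached after many cycles is spread out.

\begin{lemma}\label{lem spread}
For all integers $K\ge1$ and $d\ge0$, we have $\sum_{K\le k<2K}F_k(d)\le C/K$.
\end{lemma}
\begin{proof}
\emph{Step 1: a Fourier estimate.} Let
\[R(t,\omega)=\sum_\zd(p_\zd+q_\zd)\big(1-\cos(t\,a(\zd)+\omega\,\theta(\zd))\big).\]
We claim that
\begin{equation}\label{eq R}
R(t,\omega)\ge c\big(\sqrt{|t|}+\sigma^2\omega^2\big)\qquad\text{for }|t|\le\pi,\ |\omega|\le1/\sigma.
\end{equation}
If $r<9$, the leaf alone gives $R\ge c\sigma^2\omega^2$. If $r>9$, there are between $\sigma$ and $3\sigma$ good types, and their phases form an arithmetic progression with difference $\omega$. By Lemma \ref{lem steps}(b), they contribute at least $c\sigma^2\omega^2$. Next,
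\[1-\cos ta\le2\big(1-\cos(ta+\omega\theta)\big)+\omega^2\theta^2.\]
So Lemmas \ref{lem laplace}(c) and \ref{lem steps}(c) give $c\sqrt{|t|}\le2R+C\sigma^2\omega^2$. This proves \eqref{eq R}.

\emph{Step 2: passing to continuous time.} Let $\zg$ be the type of size $d$ with $-1<\theta(\zg)\le0$. The number of $q$-steps in the first $k$ cycles is at least $\theta(P_k)$. For $k\ge K$, a Chernoff bound for the number of good steps shows that $\theta(P_k)\ge c_1\sigma K$, except with probability $Ce^{-cK}$. Here $c_1>0$ is absolute. So, up to an error $CKe^{-cK}\le C/K$, the sum in the lemma is at most
\[\sum_{K\le k<2K}\ \sum_{j\ge c_1\sigma K}\PP(P_k+Q_j=\zg).\]
Let $\Xi=\{\zg+le\mid l\in\mathbb Z,\ 0\le l\le\sigma\}$. Appending $l\le\sigma$ leaves to $Q$ costs a bounded factor. Averaging over $l$, we may therefore replace $\PP(P_k+Q_j=\zg)$ by $C\sigma^{-1}\PP(P_k+Q_j\in\Xi)$.

Let $V(s,s')$ be $P_k+Q_j$, where $k$ and $j$ are independent Poisson variables of means $s$ and $s'$. For the indices in the sum above, the integrals $\int_K^{3K}e^{-s}s^k/k!\,ds$ and $\int_{c_1\sigma K}^\infty e^{-s}s^j/j!\,ds$ are at least $c$. It remains to prove that
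\begin{equation}\label{eq goal}
\frac1\sigma\int_K^{3K}\int_{c_1\sigma K}^\infty\PP(V(s,s')\in\Xi)\,ds'\,ds\le\frac CK.
\end{equation}

\emph{Step 3: proof of \eqref{eq goal}.} Write $V(s,s')=V_1+V_2$, with independent copies $V_1,V_2$ of $V(s/2,s'/2)$. The characteristic function of $(a(V_i),\theta(V_i))$ has modulus at most $e^{-cKR}$. The indicator of an interval of length $\sigma$ is bounded by $C$ times a translate of the nonnegative function $\theta\mapsto\sigma\int_{|\omega|\le1/\sigma}(1-\sigma|\omega|)e^{i\omega\theta}d\omega$. By Fourier inversion in the size and by \eqref{eq R}, every translate $\Xi'$ of $\Xi$ satisfies
\begin{equation}\label{eq conc}
\PP(V_i\in\Xi')\le C\sigma\int_{-\pi}^\pi\int_{-1/\sigma}^{1/\sigma}e^{-cKR(t,\omega)}\,d\omega\,dt\le CK^{-5/2}.
\end{equation}

The mean of $\theta(V(s,s'))$ is $\mu=s\mu_p-s'\mu_q$, where $\mu_p=\sum\theta(\zd) p_\zd\le C\sigma$ and $\mu_q=\sum|\theta(\zd)|q_\zd\in[c,1]$. Suppose that $|\mu|\ge4\sigma\sqrt K$. We have $|\theta|\le2\sigma$ on $\Xi$. So if $V(s,s')\in\Xi$, then for some $i$ the height of the $p$-part or of the $q$-part of $V_i$ differs from its mean by at least $|\mu|/8$.

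The height of the $p$-part has variance at most $C\sigma^2K$. The height of the $q$-part has fourth central moment at most $s'+3s'^2\le C\mu^2K$, because $s'\le C(|\mu|+\sigma K)\le C|\mu|\sqrt K$. So the deviation has probability at most $C\sigma^2K/\mu^2$. Conditioning on $V_i$ and applying \eqref{eq conc} to the other half, we obtain, for all values of $\mu$,
\[\PP(V(s,s')\in\Xi)\le CK^{-5/2}\min\big(1,\sigma^2K/\mu^2\big).\]
The integral of the right side over $s'$ is at most $C\sigma K^{-2}$. This gives \eqref{eq goal}.
\end{proof}

\begin{prop}\label{prop upper}
For all $d\ge1$, we have $g(d)\le Cd^{-1/2}$.
\end{prop}
\begin{proof}
Let $M_d=\max_{1\le i\le d}\sqrt i\,g(i)$. We first construct a function $D$ such that, for all $\xi$ and $d$,
\begin{equation}\label{eq D}
\PP(A_1^\xi=d)\le D(d),\qquad D(d)\le CM_d\,d^{-3/2},\qquad\sum_{i\le d}i\,D(i)\le C\sqrt d.
\end{equation}
Let $\rho=1-q_e$. Then $0<\rho\le1-c$ and $r\rho\le C$. Let $N^*$ be the number of non-leaf steps of $Q$ before leaf number $\lceil r\rceil$. This is a negative binomial variable, and its factorial moments give $\EE(N^*)^4\le Cr\rho$.

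Let $a_0$ be the size of the first $p$-step, and let $a_1,a_2,\ldots$ be the sizes of the non-leaf $q$-steps. These variables are independent of each other and of $N^*$, with laws $p(\cdot)$ and $q(\cdot)/\rho$. We have $A_1^\xi=a_0+\dots+a_N$ for some $N\le N^*$. So the first inequality in \eqref{eq D} holds for
\[D(d)=\sum_{N\ge0}\PP(N^*\ge N)\,\PP(a_0+\dots+a_N=d).\]
If $a_0+\dots+a_N=d$, then one summand lies between $d/(N+1)$ and $d$. Lemmas \ref{lem size} and \ref{lem laplace}(b) therefore give
\begin{align*}
\PP(a_0+\dots+a_N=d)&\le CM_d\,d^{-3/2}(N+1)^{3/2}\Big(1+\frac N{r\rho}\Big),\\
\EE[a_0+\dots+a_N;\ a_0+\dots+a_N\le d]&\le C\sqrt d\,\Big(1+\frac N{r\rho}\Big).
\end{align*}
Since $\sum_{N\ge1}N^3\,\PP(N^*\ge N)\le Cr\rho$, the other two inequalities in \eqref{eq D} follow.

Now let $0<\ze<1$, $d\ge\ze^{-2}$ and $K=\lfloor\ze\sqrt d\rfloor$. Applying Lemma \ref{lem spread} on dyadic ranges gives
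\[\sum_{k>K}F_k(d)\le\frac{C}{\ze\sqrt d}.\]
It remains to bound $g_K=\sum_{k\le K}F_k$. On the event $A_k^0=d$, the size increments of the $k$ cycles add up to $d$. Singling out each cycle in turn, and using the Markov property and Lemma \ref{lem start}, we get
\[d\,g_K(d)\le C\sum_{\substack{d_1+d_2+d_3=d\\ d_2\ge1}}g_K(d_1)\cdot d_2D(d_2)\cdot g_{K+2}(d_3+2).\]
The term with $d_3=d-1$ is at most $C$. In every other term some $d_i$ is at least $d/3$, and the corresponding factor is at most $CM_d/\sqrt d$. The sums of the three factors, each over its own variable, are at most $K+1$, $C\sqrt d$ and $K+3$. Thus
\[d\,g_K(d)\le C+C\ze M_d\sqrt d.\]
Altogether, $\sqrt d\,g(d)\le C/\ze+C\ze M_d$, with $C$ independent of $\ze$. This also holds for $d<\ze^{-2}$, because $g\le1$. Hence $M_d\le C/\ze+C\ze M_d$ for all $d$. Choosing $\ze$ with $C\ze\le\frac12$ completes the proof.
\end{proof}

\begin{prop}\label{prop lower}
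For all $d\ge1$, we have $g(d)\ge cd^{-1/2}$.
\end{prop}
\begin{proof}
By \eqref{eq short} we may assume that $d$ exceeds any given absolute constant. Let $K$ be a large integer, to be chosen in terms of $d$.

\emph{Step 1: comparison with a convolution power.} Lemma \ref{lem laplace}(a) gives $\EE[1-\exp(-\lambda A_k^0)]\le Ck\sqrt\lambda$. So there is an absolute integer $C_1$ such that $\PP(A_k^0\le N)\ge\frac12$ for $N=C_1K^2$ and all $k<2K$.

Condition the distribution $K^{-1}\sum_{K\le k<2K}F_k$ on $[0,N]$, and call the result $\nu_0$. Let $\nu$ be the convolution of $\nu_0$ with the uniform distribution on $\{0,1\}$. By Lemma \ref{lem spread}, both $\nu_0$ and $\nu$ are bounded pointwise by $C/N$.

The Markov property and Lemma \ref{lem start} give $F_{k+k'+2}(v+2)\ge c\,(F_k*F_{k'})(v)$. Iterate this inequality and sum over $k_1,\dots,k_l\in[K,2K)$. Each value of $k_1+\dots+k_l$ arises at most $K^{l-1}$ times, so $g(v+2l-2)\ge c^lK\,\nu_0^{*l}(v)$. Using \eqref{eq short} to absorb the shifts, we obtain
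\begin{equation}\label{eq conv}
g(v+2l)\ge c^l\,K\,\nu^{*l}(v)\qquad(l\ge1,\ v\ge0).
\end{equation}

\emph{Step 2: a bounded power of $\nu$ is large on a long interval.} Let $0<\eta<1$ and $1/N\le|t|\le\eta$. For any real $\phi$, at most $9\eta N$ integers $v\in[0,N]$ have $tv-\phi$ within $\eta$ of $2\pi\mathbb Z$. For a small absolute $\eta$ these integers have $\nu_0$-mass at most $\frac12$. Hence $|\hat\nu(t)|\le1-\frac12(1-\cos\eta)$. For $\eta\le|t|\le\pi$ we have $|\hat\nu(t)|\le\cos(\eta/2)$.

So there is an absolute $\varrho<1$ with $|\hat\nu(t)|\le\varrho$ for $1/N\le|t|\le\pi$. Parseval's identity gives $\int|\hat\nu|^2\le C/N$. By Fourier inversion, for $l\ge2$,
\[|\nu^{*l}(v+j)-\nu^{*l}(v)|\le\frac{|j|}{N^2}+\frac{C\varrho^l}N.\]
Fix an absolute $l\geq 2$ with $C\varrho^l\le1/(12l)$. The distribution $\nu^{*l}$ is supported on $[0,l(N+1)]$, so it is at least $1/(3lN)$ at some point $v_0\le2lN$. With $W=N/(12l)$, it follows that
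\[\nu^{*l}(v)\ge\frac1{6lN}\qquad\text{whenever }|v-v_0|\le W.\]
In particular $v_0\ge\lfloor W\rfloor$, so $v_0\asymp N$.

\emph{Step 3: reaching $d$.} Let $E\le W/2$ be a positive integer, and suppose that $|v-Ev_0|\le EW/2$. Choose any $E-1$ integers within $W/(2E)$ of $v/E$, and a last one that makes the sum equal to $v$. All $E$ of them lie within $W$ of $v_0$. Therefore
\[\nu^{*lE}(v)\ge\Big(\frac W{2E}\Big)^{E-1}\Big(\frac1{6lN}\Big)^E\ge\frac{c_E}N,\]
where $c_E>0$ depends only on $E$.

Take $K=\lfloor\ze\sqrt d\rfloor$, $E=\lfloor d/v_0\rfloor$ and $v=d-2lE$. If $\ze$ is a small absolute constant and $d$ is large, then $96l^2\le E\le C$ and $E\le W/2$. Moreover,
\[|v-Ev_0|\le2lN+2lE\le EW/2.\]
Now \eqref{eq conv}, applied with $lE$ in place of $l$, gives $g(d)\ge cK/N\ge cd^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sect proof}
We now let $r$ vary, and write $w_\zg(r)$ to show the dependence.

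\begin{lemma}\label{lem cont}
The function $f$ of Definition \ref{def f} extends continuously to $[1,\infty)$.
\end{lemma}
\begin{proof}
Let $r_0\ge1$, and consider irrational numbers $r\in(1,r_0+1)$. We have $c\le y\le r$ by Lemma \ref{lem steps}(a). So Theorem \ref{thm hit} and \eqref{eq z} give
\begin{equation}\label{eq approx}
f(r)=\frac{\log w_{(a,b)}(r)}a+O\Big(\frac{\log a}a\Big)\qquad\text{for }a\ge2,\ |ra-b|<1,
\end{equation}
where the implied constant depends only on $r_0$.

If $r_0$ is irrational, take $b=\lfloor r_0a\rfloor$. The number $w_{(a,b)}(r)$ depends only on the signs of finitely many heights, so it is constant for $r$ near $r_0$.

If $r_0$ is rational, take $(a,b)$ with $b=r_0a$. By Lemma \ref{lem phi}, $w_{(a,b)}(r)$ takes at most two values for $r$ near $r_0$, and their ratio is $r_0$.

In both cases, \eqref{eq approx} shows that the oscillation of $f$ at $r_0$ is $O(a^{-1}\log a)$ for arbitrarily large $a$. Hence $f$ has a finite limit at every point of $[1,\infty)$, and these limits define a continuous extension.
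\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $\zg=(m,n)$, and let $r$ decrease to $n/m$ through irrational values. By Lemma \ref{lem phi} and \eqref{eq z},
\[h_\zg=rm\,\frac{\varphi(m,n)}{(m-1)!\,n!}\,e^{-mf(r)}\,y^{-\theta(\zg)}.\]
Here $rm\to n$ and $\theta(\zg)\to0$, while $c\le y\le r$. By Lemma \ref{lem cont}, the right side converges to
\[\frac{\varphi(m,n)}{(m-1)!\,(n-1)!}\,e^{-mf(n/m)}.\]
By Theorem \ref{thm hit}, the left side stays between $cm^{-1/2}$ and $Cm^{-1/2}$.
\end{proof}

\section{A comment on rational ratios}\label{sect rational}
At a rational ratio only finitely many heights occur, and the description of $f$ becomes finite.

\begin{prop}
Let $m\le n$ be coprime positive integers. There are positive numbers $x,\tilde y$ and nonnegative numbers $A_0,\dots,A_n,B_1,\dots,B_m$ such that
\[
A_j=[\zeta^j]\ x\zeta^n\exp\Big(\sum_{i=1}^mB_i\zeta^{-i}\Big),\qquad
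B_j=[\zeta^{-j}]\ \tilde y\zeta^{-m}\exp\Big(\sum_{i=1}^nA_i\zeta^i\Big),
\]
\[\sum jA_j=m,\qquad\sum jB_j=n,\qquad f\Big(\frac nm\Big)=-\log x-\frac nm\big(\log\tilde y-A_0\big).\]
\end{prop}
\begin{proof}
Let $r$ decrease to $n/m$ through irrational values. Each $w_\zg(r)$ is eventually constant. Since $c\le y\le r$ and $xy^r=e^{-f(r)}$, the maximizers converge along a subsequence to a point $z=(x,y)$ with positive coordinates.

By Lemma \ref{lem size} and Proposition \ref{prop upper}, we have $w_\zg z^\zg\le Ca(\zg)^{-3/2}$ for $a(\zg)\geq1$, and each size has at most $r+2$ nonzero terms. So $\alpha=\beta=1$ persists in the limit, by dominated convergence.

For the limiting values, let $A_j$ and $B_j$ be the sums of $w_\zg z^\zg$ over the nonzero types $(a,b)$ with $na-mb=j$ and $na-mb=-j$, respectively. Types with $na=mb$ belong to $\Gamma_+$ for $r>n/m$. Substituting $(x\zeta^n,y\zeta^{-m})$ in \eqref{eq TU} gives the first two families of equations, with $\tilde y=ye^{A_0}$. The next two equations are $\alpha=1$ and $\beta=1$. The last one follows from the continuity of $f$.
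\end{proof}

\begin{example}
For $n/m=k$ an integer, the system gives $\tilde y=B_1=k$, $x=(k-1)!/k^k$ and $A_0=1/k$. Thus $f(k)=1-\log(k-1)!$, as predicted by \eqref{eq classical}.

For $n/m=3/2$, put $B=B_1$. The system gives
\[\tilde y=\frac{3-B}2,\qquad x=\frac{4B}{(3-B)(3-B+B^2)},\qquad A_0=x\Big(B\tilde y+\frac{B^3}6\Big),\]
together with $2B^3-B^2+15B-9=0$. This cubic has the single real root $B\approx0.5955$, and we find $f(3/2)\approx1.1526$. By comparison, $1-\log\Gamma(3/2)\approx1.1208$. So interpolating the classical formulas with the gamma function would underestimate $\varphi(2k,3k)$ by an exponential factor.
\end{example}

\end{document}
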